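# Non-universal exponents in anomalous directed percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study directed percolation with infections over distances distributed as $1/r^{d+\sigma}$, and find that the critical exponents are not determined by $d$ and $\sigma$. We calculate them to second order in $2\sigma-d$, for any $0<\sigma<2$ and any angular distribution of the flights. The second-order coefficients are convergent integrals, which we evaluate in one and two dimensions. They vary continuously with the skewness of the flights, and they differ between isotropic and axis-parallel flights. We also treat a log-periodic flight distribution in the limit of a large period. There we obtain the exponents, in terms of the short-range ones, over the whole range between mean-field and ordinary directed percolation.

## I. Introduction

An epidemic that spreads between neighbours and confers no immunity generically has a transition in the universality class of directed percolation (DP). Its exponents do not depend on the details of the infection rule. For instance, a bias or a lattice anisotropy can be removed by a linear change of coordinates.

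In anomalous DP [1,2] the infection performs Lévy flights,
$$P(\mathbf r)\sim 1/r^{d+\sigma}.\tag{1}$$
Janssen, Oerding, van Wijland and Hilhorst [3] calculated the exponents to first order in $2\sigma-d$. They also derived the exact relation
$$\nu_\parallel-\nu_\perp(\sigma-d)-2\beta=0\tag{2}$$
and located the crossover to ordinary DP at a value $\sigma_c>2$. Hinrichsen and Howard [4] introduced a lattice model and measured the exponents in $d=1$. They confirmed the continuous variation with $\sigma$ but could not resolve the crossover. The most accurate analytical work I know of is that of Janssen and Stenull [5]. It reaches second order when $4-d$ and $2-\sigma$ are both small, but remains at first order for fixed $\sigma<2$. These works all treat the exponents as functions of $d$ and $\sigma$.

Here we obtain the second order for every $\sigma<2$ and every angular distribution. It shows that $d$ and $\sigma$ label an infinite family of universality classes, a fact invisible at first order.

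Related effects are known in equilibrium. The angular structure of dipolar forces changes magnetic exponents [6], and the exponents of Dyson's hierarchical model depend on its block size [7]. Couplings with different decay powers in different directions were studied in [8]. In the present work the power is the same in all directions.

Section II contains the general result. Section III defines lattice models, and Section IV gives their exponents. Section V treats log-periodic flights without an $\varepsilon$ expansion. The diagrams and integrals are worked out in two appendices. The methods are those of renormalized field theory and crossover scaling; no mathematical rigour is claimed, and no new simulations are reported.

## II. Field-theoretic predictions

Let $P(\mathbf r)\simeq f(\hat{\mathbf r})/r^{d+\sigma}$ with $0<\sigma<2$, where the angular weight $f$ is not confined to a hyperplane. At small momenta $\int(1-e^{-i\mathbf k\cdot\mathbf r})P$ reduces to a function $\omega(\mathbf k)$ that is homogeneous of degree $\sigma$ and satisfies
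$$\omega(-\mathbf k)=\omega(\mathbf k)^*,\qquad a(\mathbf k)\equiv\operatorname{Re}\omega(\mathbf k)>0 .$$
For $\sigma\ge1$ these statements hold up to a drift term linear in $\mathbf k$, which drops out of all formulas below. The Langevin equation is
$$\partial_tn=h-(\tau+\omega)n-\tfrac g2n^2+\zeta,\qquad\langle\zeta\zeta'\rangle=g\,n\,\delta^d(\mathbf r-\mathbf r')\delta(t-t').\tag{3}$$
Here $\tau$ is measured from the critical point and is positive in the inactive phase. We expand in
$$\varepsilon=2-d/\sigma ,$$
so the expansion parameter of [3,4] is $\sigma\varepsilon$.

### A. Renormalization

Nonlocal terms receive no counterterms [3,9], and this holds for every $f$. In a one-particle irreducible self-energy diagram the two ends are joined by two disjoint chains of lines. A displacement beyond a large distance $R$ therefore needs two long flights and has weight $O(R^{-2\sigma})$. A correction to $\omega$ would require weight $R^{-\sigma}$. Thus the whole function $f$ is exactly marginal.

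Let $\Gamma_{11}(\lambda)$ be the inverse response to a homogeneous source varying as $e^{\lambda t}$. Let $\Gamma_{12}$ be the three-point vertex at zero momenta and frequencies. The duality of DP survives for skewed flights when combined with $\mathbf r\to-\mathbf r$, so $\Gamma_{21}=-\Gamma_{12}$. The logarithmically divergent quantities are, at $\lambda=0$,
$$X=\partial_\lambda\Gamma_{11},\qquad Y=\partial_\tau\Gamma_{11},\qquad W=\Gamma_{12}/g .$$
By renormalizability, the derivatives
$$\kappa=\tau\partial_\tau\ln X,\qquad\kappa_Y=\tau\partial_\tau\ln Y,\qquad\kappa_W=\tau\partial_\tau\ln W$$
are finite functions of the running coupling $u=g^2W^2/[X(\tau Y)^\varepsilon]$. This coupling obeys
$$\tau\partial_\tau\ln u=2\kappa_W-\kappa-\varepsilon(1+\kappa_Y).\tag{4}$$

At the fixed point, $\chi^{-1}\sim\xi_\perp^{-\sigma}\sim\tau Y$ and $\xi_\parallel\sim X/(\tau Y)$, and the density scales as $\tau Y/(gW)$. With $\gamma$ the exponent of the susceptibility $\chi$, this gives
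$$\gamma=\sigma\nu_\perp=1+\kappa_Y,\qquad\nu_\parallel=\gamma-\kappa,\qquad\beta=\gamma-\kappa_W.\tag{5}$$
The vanishing of (4) is then precisely Eq. (2), which therefore holds to all orders for every $f$.

### B. The exponents to second order

For three momenta with $\mathbf k_1+\mathbf k_2+\mathbf k_3=0$ define
$$a_i=a(\mathbf k_i),\qquad e_i=\frac1{2a_i},\qquad\Omega=\sum_i\omega(\mathbf k_i),$$
$$S_1=\sum_ie_i,\qquad S_2=\sum_{i<l}e_ie_l,\qquad N=\sum_{i<l}e_i^2e_l^2 .$$
Set $d=2\sigma$. For a homogeneous, logarithmically divergent integrand $F$, define $[\![F]\!]$ by
$$\int_{1<E<\Lambda}F=[\![F]\!]\ln\Lambda .$$
Here $E$ is any positive function of the momenta that is homogeneous of degree $\sigma$; its choice does not matter. Let $j=[\![e^2]\!]$ be the one-momentum integral of this kind.

We use $\kappa$ itself as the coupling. Appendix A shows that, up to terms of order $\varepsilon\kappa^2$ and $\kappa^3$,
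$$\kappa_Y=2\kappa-A\kappa^2,\qquad\kappa_W=2\kappa_Y-B\kappa^2,\tag{6}$$
where
$$A=\frac2{3j^2}\big[\!\big[S_1^2\operatorname{Re}\Omega^{-2}-\tfrac12N\big]\!\big],\qquad B=\frac4{3j^2}\big[\!\big[S_1S_2\operatorname{Re}\Omega^{-1}-N\big]\!\big].\tag{7}$$
Both are finite. Inserting (6) into (4) gives the infrared-stable fixed point
$$\kappa=\frac\varepsilon7+\frac{14+4A+2B}{343}\,\varepsilon^2 .$$
Equation (5), with $z=\nu_\parallel/\nu_\perp$ and $\theta=d/z-2\beta/\nu_\parallel$, now yields our main result. Up to $O(\varepsilon^3)$,
$$\boxed{\begin{aligned}
\beta&=1-\tfrac27\varepsilon+\tfrac{3B-A-28}{343}\,\varepsilon^2,\\
\sigma\nu_\perp&=1+\tfrac27\varepsilon+\tfrac{28+A+4B}{343}\,\varepsilon^2,\\
\nu_\parallel&=1+\tfrac17\varepsilon+\tfrac{14-3A+2B}{343}\,\varepsilon^2,\\
z/\sigma&=1-\tfrac17\varepsilon-\tfrac{4A+2B}{343}\,\varepsilon^2,\\
\theta&=\tfrac17\varepsilon+\tfrac{7+4A+2B}{343}\,\varepsilon^2 .
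\end{aligned}}\tag{8}$$
The first-order terms are those of [3] and do not involve $f$. In particular,
$$\beta+\gamma=2+B\varepsilon^2/49+O(\varepsilon^3).\tag{9}$$
Hence two flight distributions with different $B$ belong to different universality classes for small $\varepsilon>0$.

For symmetric flights $\Omega=a_1+a_2+a_3$. With $\Pi=a_1a_2a_3$ and $H=2\sum_{i<l}a_ia_l-\sum_ia_i^2$, Eq. (7) becomes
$$B=\frac1{12j^2}\Big[\!\Big[\frac H{\Pi^2}\Big]\!\Big],\qquad A=\frac38B+\frac1{96j^2}\Big[\!\Big[\frac{H^2}{\Omega^2\Pi^2}\Big]\!\Big].\tag{10}$$
The function $\sqrt a$ is subadditive for any Lévy flight, so Heron's formula gives $H\ge0$. Also $H\le\Omega^2/3$. Every symmetric distribution therefore has
$$B>0,\qquad 3/8\le A/B\le5/12 .$$

## III. Lattice models with skewed and axial flights

In the model of [4], each active site emits two bonds with power-law lengths, and each bond is open with probability $p$. We change only the directions of the bonds.

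In $d=1$, let each bond point to the right with probability $(1+s)/2$, and to the left otherwise. For $\sigma<1$,
$$\omega(k)\propto|k|^\sigma\big[1+is\tan(\pi\sigma/2)\operatorname{sgn}k\big],\qquad|s|\le1 .$$
The case $s=0$ has the same $\omega$ as the model of [4].

In $d=2$, the direction may be uniformly distributed, which gives $\omega\propto|\mathbf k|^\sigma$. It may instead be one of the four lattice directions, which gives $\omega\propto|k_x|^\sigma+|k_y|^\sigma$. We call these flights *isotropic* and *axial*. Both have all the symmetries of the square lattice.

## IV. Explicit results

Appendix B gives the following values at $\sigma=d/2$.

| $d$ | Flights | $A$ | $B$ |
|---|---|---|---|
| 1 | symmetric | $\pi+3-2\ln2=4.755$ | $2\pi+8\ln2=11.828$ |
| 1 | skewness $s$ | $4.755-0.438s^2+O(s^4)$ | $11.828-0.464s^2+O(s^4)$ |
| 2 | isotropic | $\frac53+4\ln2=4.439$ | $16\ln2=11.090$ |
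| 2 | axial | $\frac{13}{12}+\frac{\pi^2}3=4.373$ | $6+\frac{\pi^2}2=10.935$ |
| 4 | $\omega=k^2$ | $18\ln\frac43-2=3.178$ | $8$ |

For isotropic flights and any $\sigma$,
$$B=4\sigma\,[\Psi(1)-2\Psi(\sigma/2)+\Psi(\sigma)],\tag{11}$$
where $\Psi$ is the digamma function. This combination is familiar from the long-range $\phi^4$ theory [9].

In one dimension, $A$ and $B$ are strictly decreasing functions of $|s|$ on all of $[0,1]$. The skewness thus parametrizes a line of fixed points with continuously varying exponents. Dropping terms of order $s^4\varepsilon^2$ and $\varepsilon^3$,
$$\begin{aligned}
\beta&=1-\tfrac27\varepsilon+(0.0080-0.0028s^2)\,\varepsilon^2,\\
\sigma\nu_\perp&=1+\tfrac27\varepsilon+(0.2334-0.0067s^2)\,\varepsilon^2,\\
\nu_\parallel&=1+\tfrac17\varepsilon+(0.0682+0.0011s^2)\,\varepsilon^2 .
\end{aligned}$$
In two dimensions, isotropic and axial flights have different exponents. The effect therefore does not require a broken reflection symmetry.

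The last row of the table provides an independent check. The two-loop renormalization factors of ordinary DP ([10]; Eq. (3.5) of [5]) give, in terms of their coupling $\tilde u$,
$$\kappa\simeq\frac{\tilde u}8,\qquad\kappa_Y-2\kappa\simeq-\frac{9\ln\frac43-1}{32}\,\tilde u^2,\qquad\kappa_W-2\kappa_Y\simeq-\frac{\tilde u^2}8 .$$
These reproduce both entries.

For $d=1$, $s=0$ and $\sigma=0.6$, Eq. (8) compares with the published simulations as follows.

| | $\beta$ | $\nu_\perp$ | $\nu_\parallel$ | $z$ | $\theta$ |
|---|---|---|---|---|---|
| Eq. (8) | 0.906 | 1.87 | 1.055 | 0.563 | 0.064 |
| Ref. [4] | 0.88(5) | 1.76(12) | 1.02(6) | 0.58(2) | 0.04(3) |

The values agree within the errors, which are too large to isolate the second-order term. The truncated series is useful only for small $\varepsilon$. At $\sigma=0.8$ it already gives $z=0.66$, against the measured $0.71(2)$.

## V. Log-periodic flights

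Non-universality can also be exhibited far from $\sigma=d/2$. Following the idea of Weierstrass flights [11], take
$$P(\mathbf r)\propto\sum_{n\ge0}b^{-n\sigma}\,b^{-nd}\phi(\mathbf r/b^n),\tag{12}$$
where $\phi$ is uniform on $[-1,1]^d$. For each $b>1$ this is the power law (1) multiplied by a log-periodic factor bounded away from zero and infinity.

We let $b\to\infty$ at fixed $\sigma$, with $d=1,2$ or $3$. The derivation assumes the standard scaling of ordinary DP, including hyperscaling and the crossover from mean-field behaviour at the Ginzburg length. A subscript $0$ marks the exponents of ordinary DP, and $\sigma_c=\gamma_0/\nu_{\perp0}$.

At the critical point of the full model, keep only the generations up to $n$ in (12). The truncated model is subcritical, with correlation length $\xi_n$ and inverse susceptibility $M_n$. Suppose that the next range $\ell=b^{n+1}$ is much larger than $\xi_n$, as we verify below. Generation $n+1$ then enters at mean-field level:
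$$\Gamma_{11}\simeq X\lambda+M_n-w_{n+1}\hat\phi(\ell\mathbf k),\qquad w_{n+1}\propto b^{-(n+1)\sigma}.$$
All later generations together are weaker by a factor $b^{-\sigma}$. Criticality of the full model therefore requires $M_n\simeq w_{n+1}$, so that
$$M_n/M_{n+1}\simeq b^\sigma .\tag{13}$$

Let $M$, $X$ and $g$ now denote the running relaxation, frequency and vertex coefficients at length $L$. The coupling is $u=g^2/(XM^2L^d)$, and $u(\xi_n)\sim1$ by hyperscaling. Between $\xi_n$ and $\xi_{n+1}$ there are three regimes.

1. For $\xi_n<L<\ell$ the coefficients are constant, and $u\propto L^{-d}$.
2. For $L>\ell$ the model is ordinary DP at weak coupling. Here $X$ and $g$ are constant, $M\propto L^{-2}$ and $u\propto L^{4-d}$. This lasts until $u\sim1$, at the Ginzburg length $L_G$.
3. For $L_G<L<\xi_{n+1}$ ordinary DP scaling holds, with $M\propto L^{-\sigma_c}$.

Write $\ell/\xi_n=b^{\alpha_n}$, $\xi_{n+1}/L_G=b^{c_n}$ and $q=d/(4-d)$. Then $L_G/\ell=b^{q\alpha_n}$. Equation (13) and the definition of $\alpha_{n+1}$ give
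$$2q\alpha_n+\sigma_cc_n=\sigma,\qquad\alpha_{n+1}=1-q\alpha_n-c_n .$$
If $2q\alpha_n>\sigma$, regime 3 is absent, and $\alpha_n$ decreases by $(2\sigma-d)/d$ per generation until that regime appears.

The linear recursion has slope $-q(1-2/\sigma_c)$. It is contracting, because $\sigma_c$ is only slightly above $2$. Its fixed point is
$$c=\frac{\sigma-d/2}{\sigma_c-d/2},\qquad\alpha=\Big(1-\frac d4\Big)(1-c).$$
Both numbers are positive exactly when $d/2<\sigma<\sigma_c$. In that range the assumed separation of scales is self-consistent.

In regime 2, $M$ falls by a factor $b^{2q\alpha}=b^{(1-c)d/2}$. The time scale $X/M$, the inverse density scale $g/M$ and a relative deviation $\delta M/M$ from criticality each grow by this factor. In regime 3 they grow by $b^{cz_0}$, $b^{c\beta_0/\nu_{\perp0}}$ and $b^{c/\nu_{\perp0}}$, respectively. One generation multiplies lengths by $b$, so
$$\Big(z,\ \frac\beta{\nu_\perp},\ \frac1{\nu_\perp}\Big)=(1-c)\,\frac d2\,(1,1,1)+c\,\Big(z_0,\ \frac{\beta_0}{\nu_{\perp0}},\ \frac1{\nu_{\perp0}}\Big).\tag{14}$$
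Crossover amplitudes of order one give corrections $O(1/\ln b)$.

These exponents satisfy (2). They still vary with $\sigma$ in the window $2\le\sigma<\sigma_c$, and they reach the ordinary DP values at $\sigma_c$. For these flights the crossover predicted in [3] thus follows directly in the physical dimensions. As a check, continuing (14) to $d\to4$ with the one-loop DP exponents reproduces the first-order terms of (8).

For $d=1$ and $\sigma=\frac12+\mu$, the DP exponents listed in [4] give
$$z=\tfrac12+0.686\mu,\qquad\beta/\nu_\perp=\tfrac12-0.157\mu,\qquad1/\nu_\perp=\tfrac12+0.261\mu .$$
For a pure power law the initial slopes are $5/7$, $-1/7$ and $3/7$. With $b\to\infty$ taken first, the two models therefore differ already at first order in $\mu$.

Their exponents are nevertheless numerically close. The table shows Eq. (14), followed by the pure power-law data of [4].

| $\sigma$ | $\beta$ | $\nu_\perp$ | $z$ |
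|---|---|---|---|
| 0.6 | 0.92; 0.88(5) | 1.90; 1.76(12) | 0.57; 0.58(2) |
| 1.0 | 0.67; 0.65(3) | 1.59; 1.52(11) | 0.84; 0.82(2) |
| 1.4 | 0.49; 0.49(3) | 1.36; 1.36(11) | 1.12; 1.09(3) |
| 1.8 | 0.35; 0.39(3) | 1.19; 1.23(13) | 1.39; 1.32(3) |

## VI. Conclusions

We have obtained the exponents of anomalous DP to second order for arbitrary scale-invariant flights. The shape of the tail is not renormalized, and it enters the exponents at two loops. Skewness, lattice anisotropy and a log-periodic modulation each change the universality class at fixed $d$ and $\sigma$, while relation (2) holds in every case.

The angular dependence is a few percent of the coefficients $A$ and $B$, below the resolution of the data in [4]. A more promising numerical test is to measure $\nu_\perp$ for the flights (12) at large $b$. It would also be useful to know the three-loop terms, which are needed for a reliable resummation of (8).

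## Appendix A: Derivation of the two-loop relations

We obtain the vertex functions from the equation of state, as has been done for ordinary DP [12]. Write $n=m(t)+\varphi$ with $m=\langle n\rangle$. Let $C_2$ and $C_3$ be the equal-time cumulants of $\varphi$ in momentum space, and set
$$E_2(\mathbf k)=2[\tau+gm+a(\mathbf k)],\qquad E_3=3(\tau+gm)+\Omega .$$
Itô's rule applied to (3) gives
$$\begin{aligned}
\partial_tm&=h-\tau m-\tfrac g2\Big(m^2+\int_{\mathbf k}C_2\Big),\\
(\partial_t+E_2)C_2(\mathbf k_1)&=gm-g\operatorname{Re}\int_{\mathbf k_2}C_3,\\
(\partial_t+E_3)C_3&=g\sum_iC_2(\mathbf k_i)-g\sum_{i<l}C_2(\mathbf k_i)C_2(\mathbf k_l)+O(gC_4).
\end{aligned}$$
At fixed $gm$ we have $C_r=O(g^{r-2})$, so $C_4$ first contributes at three loops.

In this appendix $e_i=1/E_2(\mathbf k_i)$, and $S_1$, $S_2$, $N$ are formed from these $e_i$. In the stationary state the lowest orders are
$$C_2=gme,\qquad C_3=g^2m\,(S_1-gmS_2)/E_3 .$$
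We insert $C_3$ back into the equation for $C_2$ and symmetrize, replacing $e_1$ by $S_1/3$. This yields
$$h=\tau m+\frac g2m^2+\frac{g^2m}2\int e-\frac{g^4m}6\operatorname{Re}\iint\frac{S_1(S_1-gmS_2)}{E_3}.\tag{A1}$$
Linearizing instead in $m\propto e^{\lambda t}$ gives
$$\Gamma_{11}=\lambda+\tau+\frac{g^2}2\int e-\frac{g^4}6\operatorname{Re}\iint\frac{S_1^2}{E_3},\tag{A2}$$
where $m=0$ in $E_2$ and $E_3$, and $\lambda$ is added to each of them.

The operator $\partial_\tau-2\partial_\lambda$ annihilates $E_2$ and maps $E_3$ to $1$. Moreover $\Gamma_{12}=\partial_m^2h$ at $m=0$, and the denominators in (A1) depend on $m$ only through $\tau+gm$. Through two loops, therefore,
$$Y=2X-1+\frac{g^4}6\operatorname{Re}\iint\frac{S_1^2}{E_3^2},\qquad W=2Y-1+\frac{g^4}3\operatorname{Re}\iint\frac{S_1S_2}{E_3}.$$
The power-divergent mass insertion has cancelled from both relations.

At one loop $X=1-g^2J/2$ and $Y=1-g^2J$, where $J=\int e^2$. Any two of the three momenta can serve as integration variables, so $\iint N=3J^2$. Taking logarithms gives
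$$\begin{aligned}
\ln Y-2\ln X&=\frac{g^4}6\iint\Big(S_1^2\operatorname{Re}E_3^{-2}-\tfrac12N\Big),\\
\ln W-2\ln Y&=\frac{g^4}3\iint\Big(S_1S_2\operatorname{Re}E_3^{-1}-N\Big).
\end{aligned}\tag{A3}$$

These integrals have no subdivergences. If $\mathbf k_2\simeq-\mathbf k_3$ is large, then $e_3\simeq e_2\simeq1/E_3$. The only logarithmic terms, those proportional to $e_1^2e_2^2$, then cancel in both integrands. Since $\omega$ is Hölder continuous, the remainder is smaller by a positive power of $(\tau+a_1)/a_2$. The same estimate shows that the expressions (7) are finite.

Only the overall divergence remains. It has the form $\int dE\,E^{-1-2\varepsilon}$, so each integral in (A3) equals
$$\tau^{-2\varepsilon}\Big(\frac{[\![F]\!]}{2\varepsilon}+O(1)\Big),$$
where $F$ is its integrand at $\tau=0$. Similarly $J=\tau^{-\varepsilon}[j/\varepsilon+O(1)]$, so $\kappa\simeq g^2j\tau^{-\varepsilon}/2$. Applying $\tau\partial_\tau$ to (A3) and substituting $g^4\tau^{-2\varepsilon}\simeq4\kappa^2/j^2$ gives (6) and (7).

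## Appendix B: Evaluation of the integrals

The normalization of $\omega$ and of the momentum measure cancels in (7), so we omit factors of $2\pi$.

### 1. One dimension

Here $\sigma=1/2$ and $j=1$. The plane $k_1+k_2+k_3=0$ consists of six equivalent sectors. In each, two momenta have the same sign, and
$$(a_1,a_2,a_3)=\rho\,(\cos\vartheta,\sin\vartheta,1),\qquad0<\vartheta<\pi/2 .$$
Put
$$y=1+\cos\vartheta+\sin\vartheta,\qquad p=\sin\vartheta\cos\vartheta=\tfrac12y(y-2),\qquad t=1-2/y .$$
Then $[\![F]\!]=24\int p\,F\,d\vartheta$, evaluated at $\rho=1$, where
$$S_1=\frac{y^2-2}{4p},\qquad S_2=\frac y{4p},\qquad N=\frac1{8p^2},\qquad\Omega=y(1\pm ist).$$
Equation (7) becomes
$$A=\int_0^{\pi/2}\frac{d\vartheta}p\left[\Big(y-\frac2y\Big)^2\frac{1-s^2t^2}{(1+s^2t^2)^2}-1\right],\qquad B=2\int_0^{\pi/2}\frac{d\vartheta}p\left[\frac{y^2-2}{1+s^2t^2}-2\right].$$
Since $0<t\le3-2\sqrt2$, both integrands decrease strictly with $s^2$.

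Let $I_n=\int_0^{\pi/2}y^{-n}d\vartheta$. The substitution $v=1+\tan(\vartheta/2)$ gives $I_n=2^{1-n}\int_1^2(v^2-2v+2)^{n-1}v^{-n}dv$. Thus $I_0,\dots,I_5$ are
$$\tfrac\pi2,\quad\ln2,\quad1-\ln2,\quad2\ln2-\tfrac54,\quad\tfrac{17}6-4\ln2,\quad\tfrac{17}2\ln2-\tfrac{563}{96}.$$
Up to $O(s^4)$,
$$\begin{aligned}
A&=2(I_0+2I_1-I_2-2I_3)-6s^2(I_0-2I_1-4I_2+8I_3+4I_4-8I_5),\\
B&=4(I_0+2I_1)-4s^2(I_0-2I_1-2I_2+4I_3).
\end{aligned}$$
These are the first two rows of the table.

### 2. Isotropic flights

Write $N=\sum_{i\ne l}e_i^2e_l^2\,\Theta(a_l-a_i)$, use the permutation symmetry, and choose $E=a_1$. For symmetric flights $S_2/\Omega=2e_1e_2e_3$. With $k_1=1$ we obtain
$$A=\frac2j\int_{\mathbf k_2}\left[\frac{1+2k_2^{-\sigma}}{\Omega^2}-\frac{\Theta(k_2-1)}{4k_2^{2\sigma}}\right],\qquad B=\frac2j\int_{\mathbf k_2}\left[\frac1{(k_2k_3)^\sigma}-\frac{\Theta(k_2-1)}{k_2^{2\sigma}}\right].$$

For $d<2\sigma$, the second term in $B$ integrates to $4j/\varepsilon$. By the standard bubble integral, the ratio of the first term to the second is
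$$\frac{\Gamma(1+\sigma-\frac d2)\,\Gamma(\frac d2)\,\Gamma(\frac{d-\sigma}2)^2}{\Gamma(\frac\sigma2)^2\,\Gamma(d-\sigma)}=1+\frac{\sigma\varepsilon}2\big[\Psi(1)-2\Psi(\tfrac\sigma2)+\Psi(\sigma)\big]+O(\varepsilon^2).$$
This gives (11). At $\sigma=1/2$ it agrees with the calculation above.

For $A$ in $d=2$, set $k_2+k_3=\cosh\eta$ and $k_2-k_3=\cos\psi$. Then $d^2k_2=k_2k_3\,d\eta\,d\psi$ and $j=\pi/2$. Integrating over $\psi$, and noting that $k_2\simeq e^\eta/4$ at large $\eta$, we find
$$A=2\lim_{L\to\infty}\left[\int_0^L\frac{\cosh^2\eta+4\cosh\eta-\frac12}{(1+\cosh\eta)^2}\,d\eta-L+\ln4\right]=\frac53+4\ln2 .$$

In $d=4$, $\Omega=2|\mathbf k_2+\mathbf k_1/2|^2+3/2$. The term $\Omega^{-2}$, together with the subtraction, integrates to $j(\ln\frac43-1)$. A Feynman parameter turns the remaining term into $2j\int_0^1dx/(1-x/4)=8j\ln\frac43$. Hence $A=18\ln\frac43-2$.

### 3. Axial flights in two dimensions

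Here $a=|k_x|+|k_y|$ and $j=1$. Put $\rho=\Omega/2$ and $r_i=\rho-a_i$. Then $\sum_ir_i=\rho$ and $H=4T$, where $T=\sum_{i<l}r_ir_l$.

The six sectors of each Cartesian component combine into 36 sectors.

- In 12 of them the same momentum is largest in both components. Up to a permutation $r_3=0$, and the measure is $r_1r_2\,dr_1dr_2$.
- In each of the other 24 the measure is $r_i\,d^3r$ for one index $i$. Together they give $8\rho\,d^3r$.

Equation (10) therefore becomes
$$B=4+\tfrac83K_1,\qquad A=\tfrac38B+\tfrac1{12}+\tfrac13K_2,\qquad K_n=\int_{\rho=1}\frac{T^n}{\Pi^2}\,dr_1dr_2 .$$

At fixed $x=r_3$ we have $a_3=1-x$, $a_1+a_2=1+x$ and $x<a_1<1$. Also $r_1r_2=a_1a_2-x$ and $T=a_1a_2-x^2$. In $K_1$, symmetry lets us replace $T$ by $3r_1r_2$. The integration over $a_1$ is elementary, and partial fractions then give
$$K_1=-6\int_0^1\frac{(1+x^2)\ln x+1-x^2}{(1-x)^2(1+x)^3}\,dx=\frac34+\frac{3\pi^2}{16},$$
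$$K_2=\int_0^1\left[\frac{1+2x^3/(1+x)^2}{1-x}+\frac{4x^2(1+2x)\ln x}{(1-x)^2(1+x)^3}\right]dx=\frac{7\pi^2}{16}-\frac{15}4 .$$
Hence $B=6+\pi^2/2$ and $A=13/12+\pi^2/3$.
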